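\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}

\title{Distributed Selfish Load Balancing\\ with Arbitrary Weights or Arbitrary Latencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $m$ selfish tasks uses one of $n$ resources. In every round all
tasks simultaneously inspect one random resource and may migrate to it.
With identical tasks and resources, a Nash equilibrium can be reached in
a number of rounds that is doubly logarithmic in $m$. Once tasks have
weights or resources have speeds, the known bounds for reaching an exact
equilibrium are only pseudo-polynomial.

We remove this gap with one memoryless, parameter-free protocol, in which
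a task compares the inspected resource with its own position in its
current queue. For arbitrary weights on identical resources, it reaches
an exact Nash equilibrium in expected time
$O(\log\log m+n^3\log n\cdot\log 2\Delta)$, where $\Delta$ is the ratio
of the largest weight to the smallest. For identical tasks and arbitrary
non-decreasing latency functions, the expected time is $O(n^2\log(mn))$,
with no dependence on the functions. In both cases it is also at most
$mn$. We show that the logarithmic dependence on $\Delta$ in the first
case, and on $m$ in the second, is optimal. We also show that every
memoryless selfish protocol that sees only loads is exponentially slower.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that the shoppers waiting at a checkout notice that another line
is shorter. They do not all run for it. Those near the front stay where
they are, and only those who would be served sooner at the back of the
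other line leave. Nobody coordinates this, and yet the line they leave is
never drained below the length of the line they join.

We turn this behaviour into a protocol for the model of Berenbrink,
Friedetzky, Goldberg, Goldberg, Hu and Martin~\cite{source}. There are
$m$ tasks and $n$ resources. The \emph{load} of a resource is the total
weight of its tasks, and every task pays the \emph{latency} of its
resource, a non-decreasing function of the load. A \emph{better response}
is a migration that would lower the cost of a task if no other task
moved. A \emph{Nash equilibrium} is a state with no better response. The
setting is strongly distributed. All tasks act at once, each inspects one
uniformly random resource per round, and none has global information.

The danger in this setting is that too many tasks leave a resource
together. The remedy in~\cite{source} is a coin whose bias depends on the
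two loads. For identical tasks and resources this gives an equilibrium in
expected time $O(\log\log m+n^4)$. Later work extended the coin to weights
and to speeds, but the resulting bounds for exact equilibria are
polynomial in the numerical values of these parameters. They are therefore
exponential in the size of the input.

We discard the coin. Each resource lists its tasks from heaviest to
lightest, breaking ties in any way. The \emph{position} of a task is the
total weight of the list up to and including that task. A task migrates
if the inspected resource is cheaper than its own resource would be
without the tasks behind it; see Figure~\ref{fig:prot}.

\begin{figure}[ht]
\begin{center}
\framebox{\begin{minipage}{0.8\linewidth}
\begin{tabbing}\hspace*{1em}\=\hspace*{1em}\=\kill
{\bf In parallel}, every task $b$ does the following\\
\> Obtain its position $h_b$ from its current resource $i$\\
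\> Sample a resource $j$ uniformly at random, with load $X_j$\\
\> {\bf If} $f_j(X_j+w_b)<f_i(h_b)$ {\bf then} migrate to $j$
\end{tabbing}
\end{minipage}}
\end{center}
\caption{One round of the position protocol. Task $b$ has weight $w_b$,
and resource $i$ has latency function $f_i$.}
\label{fig:prot}
\end{figure}

The list is only a device for deciding who moves. Costs are still given by
the full loads, and the equilibria are the usual ones.

\begin{observation}\label{obs:selfish}
Every migration made by the protocol is a better response in the state at
the start of the round. A state is a Nash equilibrium if and only if the
protocol cannot move any task.
\end{observation}

\begin{proof}
The first claim holds because $f_i(h_b)\le f_i(X_i)$. For the second,
suppose that some task on $i$ has a better response $j$. The last task on
$i$ is no heavier, so $j$ is a better response for it too. Its position is
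$X_i$, so it migrates if it samples $j$.
\end{proof}

The protocol has the following features.
\begin{itemize}\itemsep0ex
\item A task keeps no memory and needs no bound on $m$, on the weights, or
on the growth of the latency functions. There is no parameter to tune.
\item A task makes one query to its own resource and one to the sampled
resource in each round.
\item Tasks on the same resource sample and decide independently. No
resource ever refuses a task or orders it to move.
\item The position is the one piece of local information that is not used
in~\cite{source}. Some such information is necessary
(Theorem~\ref{thm:loadonly}).
\end{itemize}

\subsection{Related Work}

For identical tasks and resources, Even-Dar and Mansour~\cite{em} obtain
convergence in $O(\log\log m+\log n)$ rounds when tasks know whether their
resource is above the average load. The protocol of~\cite{source} does
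without this knowledge. We borrow the overall shape of its analysis, a
square-root contraction followed by an endgame. Our endgame is different,
and it does not use a quadratic potential.

The closest work on weighted tasks is by Berenbrink, Friedetzky,
Hajirasouliha and Hu~\cite{bfhh}. For weights in $[1,\Delta]$ their
protocol reaches an additive $\epsilon$-Nash equilibrium in expected time
$O(nm\Delta^3\epsilon^{-2})$. Berenbrink, Hoefer and
Sauerwald~\cite{bhs} and Adolphs and Berenbrink~\cite{ab} treat weights
and speeds on arbitrary networks, which we do not consider. For unit tasks
with speeds that are multiples of $\epsilon$, the bound of~\cite{ab} for
an exact equilibrium contains the factor $s_{\max}^4/\epsilon^2$, where
$s_{\max}$ is the ratio of the largest speed to the smallest. For weighted
tasks, the protocol of~\cite{ab} reaches only an approximate equilibrium.
Concurrent dynamics with general latency functions have been studied
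in~\cite{frv,abfh,fks}. The fast bounds there concern approximate
equilibria, and they depend on the elasticity of the functions or on a
similar growth condition.

More is known when tasks move one at a time. For unit tasks and arbitrary
latencies, better responses converge in polynomial time~\cite{ieong}.
Goldberg~\cite{goldberg} analyses random sequential moves of weighted
tasks. On identical resources, letting the heaviest unsatisfied task make
a best response moves each task at most once~\cite{ekm,fglmr}. That proof
uses the fact that the minimum load never falls. We take this idea from
those papers, and the position rule is what keeps it true under
simultaneous moves.

Stacking the tasks of a resource and letting the upper ones leave is
familiar from threshold protocols~\cite{afhs,bfmmw}. There the threshold
is supplied in advance, and the goal is to get below it. Here the
comparison is with a sampled resource and the goal is an exact
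equilibrium. Ordering tasks by weight also underlies the greedy
construction of equilibria in~\cite{fkkms} and the longest-first
coordination mechanism~\cite{ckn,ilms}.

\subsection{Overview of our results}

Section~\ref{sec:weights} treats arbitrary weights on identical resources.
The main result, Theorem~\ref{thm:weights}, bounds the expected time to an
exact equilibrium by
\[
O(\log\log m+n\log\Delta+Kn^3\log n),
\]
where $K\le 1+\log_2\Delta$ is the number of occupied dyadic weight
classes. Compared with~\cite{bfhh}, the dependence on $m$ falls from
linear to doubly logarithmic, the dependence on $\Delta$ falls from
polynomial to logarithmic, and the equilibrium is exact. The theorem also
gives the strongly polynomial bound $mn$, and it covers M/M/1 links of
different capacities.

Section~\ref{sec:latency} treats identical tasks and arbitrary
non-decreasing latency functions. Theorem~\ref{thm:latency} gives the
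bound $O(n^2\log(mn))$. To our knowledge, these two theorems are the first
bounds in this model for exact equilibria that are polynomial in the size
of the input.

Section~\ref{sec:lower} contains the lower bounds. Every selfish protocol
that samples one random resource per round needs $\Omega(n\log\Delta)$
rounds in the first setting and $\Omega(n\log m)$ in the second. A
memoryless selfish protocol that sees only loads needs $\Omega(W^{1/3})$
rounds for integer weights of total $W$, even on two resources, where ours
needs $O(\log W)$.

We do not settle the case in which weights and speeds both vary and every
move must be a better response. As far as we know, it is open there even
whether a polynomially long sequential path always exists
(see~\cite{source,voecking}). Corollary~\ref{cor:both} handles both kinds
of heterogeneity, but under a weaker notion of selfishness.

\section{Notation}\label{sec:notation}

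We assume $n\ge2$ and $m\ge4$. Tasks are numbered so that
$w_1\ge\dots\ge w_m>0$, and $\Delta=w_1/w_m$. In the analysis every
resource lists its tasks in order of index. Any other way of breaking ties
gives the same process, up to renaming tasks of equal weight. The initial
state is arbitrary, and $T$ is the first time at which the state is a Nash
equilibrium. A prime denotes the value of a quantity after the current
round. We write $z^+=\max\{z,0\}$.

A task is \emph{mobile} if the protocol would move it for some choice of
$j$. By Observation~\ref{obs:selfish}, $T$ is the first time at which no
task is mobile.

We use the following Chernoff bound (see~\cite{dp}). Let $Z$ be the sum of
a non-negative constant and independent random variables with values in
$[0,w]$. If $0<s\le M\le\E[Z]$, then
\begin{equation}\label{eq:chernoff}
\Pr(Z\le M-s)\le\exp\bigl(-s^2/(2wM)\bigr).
\end{equation}
We also use a counting principle. Suppose that each round of some phase is
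a success with probability at least $p$, whatever the past, and that the
phase contains at most $H$ successes. Then its expected length is at most
$H/p$.

\section{Upper bound for weighted tasks}\label{sec:weights}

In this section $f_i(z)=f(o_i+z)$ for a strictly increasing function $f$
and real \emph{offsets} $o_1,\dots,o_n$. Identical resources have zero
offsets. An M/M/1 link of capacity $c_i$ has delay $1/(c_i-z)$. Only
comparisons of latencies matter, so such links correspond to $o_i=-c_i$,
provided that overloaded links are ranked by their overload.

Let $K$ be the number of integers $r\ge0$ for which some weight lies in
$(2^{-r-1}w_1,2^{-r}w_1]$.

\begin{theorem}\label{thm:weights}
For arbitrary weights and offsets, $\E[T]\le mn$ and
\[
\E[T]=O(n\log m+n\log\Delta+Kn^3\log n).
\]
If the resources are identical, then
\[
\E[T]=O(\log\log m+n\log\Delta+Kn^3\log n).
\]
\end{theorem}

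The proof has three parts. First we show that the lowest level never falls
(Observation~\ref{obs:mono}), and that the weight above it never grows,
even when we count only the heaviest tasks (Lemma~\ref{lem:excess}). Both
facts hold for every outcome of the random choices. Next we show that this
excess weight shrinks quickly until it amounts to $O(n\log n)$ tasks of
the heaviest remaining class (Corollary~\ref{cor:shrink}). Finally we show
that this class then comes to rest in a time that is independent of $m$
(Lemma~\ref{lem:class}).

\smallskip\noindent{\bf Definition:}\quad
For $0\le l\le m$, let $x_i^l$ be $o_i$ plus the total weight of those
tasks among $1,\dots,l$ that are on resource $i$. The \emph{level} of $i$
is $x_i=x_i^m$, and $\mu=\min_i x_i$. A task $b$ on $i$ has \emph{base}
$y_b=x_i^{b-1}$, and it occupies the interval $(y_b,y_b+w_b]$. We say that
tasks $1,\dots,k$ are \emph{frozen} if none of them is mobile.

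\smallskip
In these terms, task $b$ moves to the sampled resource $j$ exactly when
$y_b>x_j$. So $b$ is mobile exactly when $y_b>\mu$.

\begin{observation}\label{obs:mono}
In every round, $(x_i^l)'\ge\min\{x_i^l,\mu\}$ for all $i$ and $l$. Hence
$\mu$ never decreases. Frozen tasks stay frozen and keep their bases.
\end{observation}

\begin{proof}
If none of the tasks $1,\dots,l$ leaves $i$, then $x_i^l$ does not
decrease. Otherwise let $b$ be the first of them that leaves. All tasks
before $b$ stay, so $(x_i^l)'\ge y_b>\mu$. Taking $l=m$ gives
$\mu'\ge\mu$. If tasks $1,\dots,k$ are frozen then none of them moves.
Their bases depend only on the locations of these tasks, so the bases
remain at most $\mu\le\mu'$.
\end{proof}

\noindent{\bf Definition:}\quad
For $0\le k\le l\le m$ and real $\lambda$, let
\[
E_{k,l}(\lambda)=\sum_{i=1}^n\bigl(x_i^l-\max\{\lambda,x_i^k\}\bigr)^+ .
\]
This is the total length of the parts of the intervals of tasks
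$k+1,\dots,l$ that lie above $\lambda$.

\begin{lemma}\label{lem:excess}
Suppose that tasks $1,\dots,k$ are frozen and that $\lambda\le\mu$.
\begin{enumerate}\itemsep0ex
\item[(a)] The round does not increase $E_{k,l}(\lambda)$.
\item[(b)] Suppose that a task $b$ with $k<b\le l$ moves to a resource $j$
with $x_j^l\le\lambda-\delta$, where $0\le\delta\le w_b$. Then the round
decreases $E_{k,l}(\lambda)$ by at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values $x_i^k$ do not change. Among tasks $k+1,\dots,l$, let $D_i$ be
the weight that leaves $i$ and let $A_i$ be the weight that arrives.
Suppose that $D_i>0$, and let $y$ be the base of the first task that
leaves $i$. Then
\[
x_i^l-D_i\ge y\ge\max\{\lambda,x_i^k\},
\]
so the departures decrease the $i$th term by exactly $D_i$. The arrivals
increase it by at most $A_i$. Since $\sum_iA_i=\sum_iD_i$, this
proves~(a).

In case (b) we have $D_j=0$, because tasks with base below $\lambda$ are
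not mobile. The $j$th term changes from $0$ to $(x_j^l+A_j-\lambda)^+$. As
$A_j\ge w_b\ge\delta$, this is at most $A_j-\delta$, which saves $\delta$
in the sum.
\end{proof}

The next lemma says that every resource, however high or low, expects an
equal share of the excess.

\begin{lemma}\label{lem:mean}
Suppose that tasks $1,\dots,k$ are frozen and that all other tasks have
weight at most $w$. Let $E=E_{k,m}(\mu)$. Then $\E[x_j']\ge\mu+E/n-w$ for
every resource $j$.
\end{lemma}

\begin{proof}
Let $\nu(h)$ be the number of resources with level at least $h$. Let
$\phi(h)$ be the number of resources on which $h$ lies in the interval of
one of the tasks $k+1,\dots,m$. Then $\phi\le\nu\le n$ and
$E=\int_\mu^\infty\phi(h)\,dh$.

A task $b$ on $j$ stays with probability $\nu(y_b)/n$. Since $\nu$ is
non-increasing, the expected level of $j$ without its new arrivals is
\[
o_j+\frac1n\sum_{b\text{ on }j}w_b\,\nu(y_b)
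\;\ge\; o_j+\frac1n\int_{o_j}^{x_j}\nu(h)\,dh
\;\ge\; \mu+\frac1n\int_{\mu}^{x_j}\phi(h)\,dh .
\]
In the last step we used $\nu(h)=n$ for $h\le\mu$ in the case
$o_j\le\mu$, and $\nu\le n$ in the case $o_j>\mu$.

On each resource, at most one task has its base at or below $x_j$ and its
top above $x_j$. So the tasks with base above $x_j$ have total weight at
least $\int_{x_j}^\infty\phi(h)\,dh-nw$. Each of them arrives at $j$ with
probability $1/n$. Adding the two contributions proves the lemma.
\end{proof}

Let $\Lambda=\ln(2n)$ and $N=32\Lambda n$.

\begin{lemma}\label{lem:rise}
In the setting of Lemma~\ref{lem:mean}, suppose that $E>Nw$. Then, with
probability at least $1/2$,
\[
\mu'-\mu\;\ge\;\frac En-2\sqrt{\frac{2\Lambda wE}{n}}\;\ge\;\frac{E}{2n}.
\]
\end{lemma}

\begin{proof}
Let $u=E/n$ and $s=\sqrt{2\Lambda wu}$. From $u>32\Lambda w$ we get
$w\le s\le u/4$.

Fix $j$. Its non-mobile tasks form a prefix of its list, and together with
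the offset they reach at least the level $\mu$. Thus $x_j'-\mu$ is a
non-negative constant plus one independent term in $[0,w]$ for each mobile
task. Apply~\eqref{eq:chernoff} with $M=u-w$, which is allowed by
Lemma~\ref{lem:mean}. This gives
\[
\Pr(x_j'-\mu\le u-w-s)\le\exp\bigl(-s^2/(2wu)\bigr)=1/(2n).
\]
Take a union bound over $j$, and note that $u-w-s\ge u-2s\ge u/2$.
\end{proof}

\begin{corollary}\label{cor:shrink}
In the setting of Lemma~\ref{lem:mean}, let $E(t)$ be the value of
$E_{k,m}(\mu)$ after $t$ further rounds. Then $E(t)$ never increases. Let
$\tau$ be the first $t$ with $E(t)\le Nw$.
\begin{enumerate}\itemsep0ex
\item[(a)] If $E(0)\le\rho Nw$ with $\rho\ge2$, then
$\E[\tau]=O(n\log\rho)$.
\item[(b)] If $k=0$, $w=w_1$ and all offsets are zero, then
$\E[\tau]=O(\log\log m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider one round, and let $j$ be a resource with $x_j=\mu$. Then
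$x_j^k\le\mu$ and $x_j'\ge\mu'$. So after the round the interval
$(\mu,\mu']$ on $j$ is covered by tasks among $k+1,\dots,m$. Together with
Lemma~\ref{lem:excess}(a), this gives
\[
E(t+1)\le E(t)-(\mu'-\mu).
\]
In particular, $E(t)$ never increases.

Call a round before $\tau$ a success if the conclusion of
Lemma~\ref{lem:rise} holds. A success multiplies $E(t)$ by at most
$1-1/(2n)$. There are therefore at most $\lceil2n\ln\rho\rceil$ successes,
which proves~(a).

In case (b) we have $E(t)=\sum_bw_b-n\mu$. A success now gives
\[
E(t+1)=E(t)-n(\mu'-\mu)\le\sqrt{8\Lambda nw\,E(t)}.
\]
So it replaces $z=E(t)/(8\Lambda nw)$ by at most $\sqrt z$. Initially
$z\le m$, and $\tau$ is reached once $z\le4$. This takes at most
$\lceil\log_2\log_2m\rceil$ successes.
\end{proof}

\noindent{\bf Definition:}\quad
In a state that is not an equilibrium, let $b$ be the mobile task of
smallest index, and let $j$ be the first resource with $x_j=\mu$. The
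round is a \emph{hit} by $b$ on $j$ if $b$ samples $j$.

\begin{observation}\label{obs:hit}
Every round before $T$ is a hit with probability $1/n$, whatever the past.
After a hit by $b$ on $j$, task $b$ is on $j$ with base $x_j^{b-1}$, and
tasks $1,\dots,b$ are frozen.
\end{observation}

\begin{proof}
Task $b$ moves because $y_b>\mu=x_j$. Tasks $1,\dots,b-1$ are frozen and
do not move. So the new base of $b$ is $x_j^{b-1}\le\mu\le\mu'$, whatever
the later tasks do.
\end{proof}

There are at most $m$ hits, so $\E[T]\le mn$. To do better we must
overcome a difficulty. A hit can lift lighter tasks on $j$ and make them
mobile, and these can in turn displace others. The following lemma shows
that such cascades are short within one weight class, even if all $m$
weights are distinct.

\begin{lemma}\label{lem:class}
Suppose that tasks $1,\dots,k$ are frozen, that all other tasks have
weight at most $w$, and that $E_{k,m}(\mu)\le Nw$. Then the expected time
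until all tasks of weight greater than $w/2$ are frozen is at most
$n(2Nn+2N+n)=O(n^3\log n)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the current value of $\mu$. We keep $\lambda$ fixed. By
Observation~\ref{obs:mono}, Lemma~\ref{lem:excess} applies with this
$\lambda$ in all later rounds. In particular $E_{k,l}(\lambda)\le Nw$ from
now on, for every $l\ge k$.

Until the stated time, every hit is made by a task of weight greater than
$w/2$. We show that there are at most $2Nn+2N+n$ such hits, for every
outcome of the random choices. Call a hit by $b$ on $j$ \emph{deep} if
$x_j^{b-1}\le\lambda-w/2$, and \emph{shallow} otherwise.

A task that makes a shallow hit keeps its new interval forever, and this
interval ends above $\lambda$. Intervals on the same resource are
disjoint. Hence, apart from the lowest one on each resource, the intervals
of these tasks lie entirely above $\lambda$. Each of those contributes
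more than $w/2$ to $E_{k,m}(\lambda)\le Nw$. So there are at most $2N+n$
shallow hits.

Now fix a resource $j$ that receives a deep hit, and let $l$ be the task
that makes the last deep hit on it. By Observation~\ref{obs:hit}, all
earlier hits are made by tasks of smaller index. Just before its hit, task
$l$ is not on $j$, so at that time
\begin{equation}\label{eq:deep}
x_j^l=x_j^{l-1}\le\lambda-w/2 .
\end{equation}
By Observation~\ref{obs:mono}, $\min\{x_j^l,\lambda\}$ never decreases.
Therefore the bound $x_j^l\le\lambda-w/2$ in~\eqref{eq:deep} also held
just before every earlier deep hit on $j$. By Lemma~\ref{lem:excess}(b),
each deep hit on $j$ decreases $E_{k,l}(\lambda)$ by at least $w/2$. This
quantity starts at no more than $Nw$, never increases, and is
non-negative. So $j$ receives at most $2N$ deep hits.

Summing over $j$ gives the claimed number of hits, and the lemma follows
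from the counting principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
The bound $mn$ was shown above. Let $w_1=v_1>\dots>v_K$ be the upper ends
of the occupied weight classes, and let $k_s$ be the number of tasks
heavier than $v_s$. Note that $v_{s-1}/v_s\ge2$ and $v_1/v_K\le\Delta$.

We divide the process into $K$ stages. Stage $s$ starts with tasks
$1,\dots,k_s$ frozen. We first wait until $E_{k_s,m}(\mu)\le Nv_s$. We
then wait until all tasks heavier than $v_s/2$ are frozen, which ends the
stage. After stage $K$ no task is mobile. By Lemma~\ref{lem:class}, the
second waits have total expected length $O(Kn^3\log n)$.

For $s>1$, at the start of stage $s$ we have
\[
E_{k_s,m}(\mu)\le E_{k_{s-1},m}(\mu)\le Nv_{s-1}.
\]
By Corollary~\ref{cor:shrink}(a), the first wait of this stage has
expected length $O(n\log(v_{s-1}/v_s))$. These terms sum to
$O(n\log\Delta)$.

In stage $1$ we start with $E_{0,m}(\mu)\le mw_1$. So its first wait has
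expected length $O(n\log m)$ by Corollary~\ref{cor:shrink}(a). For
identical resources it is $O(\log\log m)$ by
Corollary~\ref{cor:shrink}(b).
\end{proof}

\section{Upper bound for arbitrary latency functions}\label{sec:latency}

In this section all weights equal $1$, and the $f_i$ are arbitrary
non-decreasing functions. They may have flat parts and jumps of any size.

\begin{theorem}\label{thm:latency}
For identical tasks and arbitrary latency functions, $\E[T]\le mn$ and
$\E[T]=O(n^2\log(mn))$.
\end{theorem}

Here a resource with a steep latency function may be flooded by far more
tasks than it can keep, so the distance to equilibrium is not monotone.
Instead we track the positions that have been filled for good
(Observation~\ref{obs:theta}). Lemmas~\ref{lem:share}
and~\ref{lem:phase1} show that all positions cheaper than the equilibrium
latency are soon filled. Lemma~\ref{lem:phase2} deals with the remaining
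ties.

\smallskip\noindent{\bf Definition:}\quad
Position $h$ on resource $i$ has \emph{price} $f_i(h)$. Let
$\theta=\min_jf_j(X_j+1)$. A task is mobile exactly when the price of its
position exceeds $\theta$. Let $s_i$ be the number of non-mobile tasks on
$i$. They occupy positions $1,\dots,s_i$.

\begin{observation}\label{obs:theta}
In every round, $\theta'\ge\theta$ and $s_i'\ge s_i$ for all $i$.
\end{observation}

\begin{proof}
If no task leaves $i$, then $f_i(X_i'+1)\ge f_i(X_i+1)\ge\theta$.
Otherwise let $h$ be the first position whose task leaves. Then
$X_i'\ge h-1$, so $f_i(X_i'+1)\ge f_i(h)>\theta$. Hence
$\theta'\ge\theta$. Positions $1,\dots,s_i$ are still occupied, and their
prices are at most $\theta'$.
\end{proof}

\noindent{\bf Definition:}\quad
Let $\theta^*$ be the $m$th smallest of the $nm$ prices $f_i(h)$ with
$1\le h\le m$, counted with multiplicity. Let $\kappa_i$ be the number of
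positions on $i$ with price less than $\theta^*$. Thus
$\sum_i\kappa_i<m$. Let $r_i=(\kappa_i-s_i)^+$.

\begin{lemma}\label{lem:share}
For every $j$ there is a random variable $Y_j$, binomial with parameters
$r_j$ and $1/n$, such that $X_j'\ge s_j+Y_j$.
\end{lemma}

\begin{proof}
The $s_j$ non-mobile tasks on $j$ stay. It suffices to find $r_j$ other
tasks, each of which ends the round on $j$ if it samples $j$. Assume
$r_j>0$. If $X_j\ge\kappa_j$, take the tasks in positions
$s_j+1,\dots,\kappa_j$ on $j$.

If $X_j<\kappa_j$, take the $X_j-s_j$ mobile tasks on $j$. Since
$\sum_i(X_i-\kappa_i)>0$, more than $\kappa_j-X_j$ tasks on other
resources have price at least $\theta^*>f_j(X_j+1)$. Add $\kappa_j-X_j$ of
them.
\end{proof}

\begin{lemma}\label{lem:phase1}
The expected time until $r_i=0$ for all $i$ is $O(n^2\log(mn))$.
\end{lemma}

\begin{proof}
Let $R=\lceil8n\ln(4n^2)\rceil$. Call $j$ \emph{large} if $r_j>R$, and
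\emph{small} if $1\le r_j\le R$. Give $j$ the quota
$q_j=\lceil r_j/(2n)\rceil$ if it is large, and $q_j=1$ if it is small.
Among the large and small resources, let $d$ minimize $f_j(s_j+q_j)$. Let
$\eta$ be this minimum. As $q_d\le r_d$, we have $\eta<\theta^*$.

Call the round \emph{good} if $Y_d\ge q_d$ and $Y_j\ge q_j$ for every
large $j$. After a good round, $f_j(X_j'+1)\ge\eta$ for every $j$:
\begin{itemize}\itemsep0ex
\item if $j$ is large, then $X_j'\ge s_j+q_j$;
\item if $j$ is small, then $X_j'+1\ge s_j+1=s_j+q_j$;
\item if $r_j=0$, then $X_j'\ge\kappa_j$, so $f_j(X_j'+1)\ge\theta^*$.
\end{itemize}
Hence $\theta'\ge\eta$. Position $s_d+q_d$ on $d$ is occupied and has
price $\eta$, so $r_d'\le r_d-q_d$.

By~\eqref{eq:chernoff}, a large resource misses its quota with probability
at most $e^{-r_j/(8n)}\le1/(4n^2)$. If $d$ is large, the round is
therefore good with probability at least $1/2$. If $d$ is small, it is
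good with probability at least
\[
1-e^{-r_d/n}-\frac1{4n}\;\ge\;\frac14\min\Bigl\{1,\frac{r_d}{n}\Bigr\}.
\]

Define
\[
g(r)=4\min\{r,R\}+4n\sum_{u=1}^r\frac1u,\qquad \Psi=\sum_ig(r_i).
\]
By Observation~\ref{obs:theta}, no $r_i$ ever increases. If $d$ is large,
a good round decreases $\Psi$ by at least $4nq_d/r_d\ge2$. If $d$ is
small, it decreases $\Psi$ by at least $4+4n/r_d$. In both cases the
expected decrease is at least $1$ per round while $\Psi>0$. So the
expected time is at most $n\,g(m)=O(n^2\log(mn))$.
\end{proof}

\begin{lemma}\label{lem:phase2}
If $r_i=0$ for all $i$, then the expected remaining time to reach an
equilibrium is $O(n\log m)$.
\end{lemma}

\begin{proof}
We have $\theta\ge\theta^*$ now and in all later rounds. Let $M>0$ be the
number of mobile tasks. At least $m$ positions have price at most
$\theta$, and exactly $m-M$ of them are occupied. So some resource $j$ has
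at least $v=\lceil M/n\rceil$ empty positions of price at most $\theta$.
No task on $j$ is mobile, and every mobile task that samples $j$ moves
there.

Split the mobile tasks into $v$ groups of size at most $n$. Then $M$
decreases by at least the number of groups in which some task samples $j$.
For a group of size $a\le n$, this happens with probability at least
$1-e^{-a/n}\ge a/(2n)$. Thus $\E[M']\le(1-1/(2n))M$. After $t$ rounds, the
probability that a mobile task remains is at most
$\min\{1,me^{-t/(2n)}\}$. Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latency}]
The second bound follows from Lemmas~\ref{lem:phase1}
and~\ref{lem:phase2}. For the first, fix a mobile task and a resource $j$
with $f_j(X_j+1)=\theta$. With probability $1/n$ the task samples $j$, and
then $s_j$ increases. This can happen at most $m$ times.
\end{proof}

The theorem has a consequence for games in which both weights and
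latencies vary. Consider the variant of Figure~\ref{fig:prot} in which
$X_j$ is replaced by the total weight on $j$ of the tasks that are at
least as heavy as $b$. Its moves are selfish if a task pays only for the
tasks listed up to itself, as under the longest-first
mechanism~\cite{ckn,ilms}. They need not be better responses in the
original game.

\begin{corollary}\label{cor:both}
For arbitrary latency functions and $D$ distinct weights, the variant
comes to rest at a Nash equilibrium of the original game in expected time
$O(\min\{mn,\,Dn^2\log(mn)\})$.
\end{corollary}

\begin{proof}
The moves of a task do not depend on lighter tasks. Suppose that all tasks
heavier than $w$ have come to rest, leaving weight $B_i$ on resource $i$.
The tasks of weight $w$ then run the protocol of Figure~\ref{fig:prot} for
unit tasks with the latency functions $h\mapsto f_i(B_i+hw)$. Apply
Theorem~\ref{thm:latency} to each weight in turn. In the final state, the
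last task $b$ on any resource $i$ satisfies $f_i(X_i)\le f_j(X_j+w_b)$ for
all $j$. The other tasks on $i$ are at least as heavy, so they have no
better response either.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Call a protocol \emph{selfish} if every migration is a better response in
the state at the start of the round. Call it a \emph{one-probe} protocol
if, in each round, every task independently samples one uniformly random
resource and can migrate only to that resource. The first theorem allows
tasks unlimited memory and full knowledge of the state.

\begin{theorem}\label{thm:probe}
Consider any selfish one-probe protocol.
\begin{enumerate}\itemsep0ex
\item[(a)] For every integer $r\ge2$, there is an instance with identical
resources, $\Delta=2r$ and $K\le3$ for which $\E[T]\ge(n-1)\ln r$.
\item[(b)] There is an instance with $m$ unit tasks and linear latencies
for which $\E[T]\ge(n-1)\ln m$.
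\end{enumerate}
\end{theorem}

\begin{proof}
The time at which a task first samples resource $n$ is distributed as the
ceiling of an exponential random variable with rate
$-\ln(1-1/n)\le1/(n-1)$. So the expected time until each of $r$ given
tasks has sampled resource $n$ is at least $(n-1)\ln r$.

(a) Put one task of weight $2r$ on each of the resources $1,\dots,n-1$,
and one task of weight $r$ on resource $n$. Add $r$ unit tasks to
resource~$1$. Wherever the unit tasks are, a non-unit task sees load at
most $3r$, and it would see at least $3r$ after moving. So only unit tasks
ever move. A unit task outside resource $n$ sees load at least $2r+1$, and
it would see at most $2r$ on resource $n$. Hence all $r$ unit tasks must
reach resource $n$.

(b) Let $f_n(z)=z/(m+1)$, let $f_i(z)=z$ for $i<n$, and start with all
tasks on resource $1$. In the only equilibrium, all tasks are on resource
$n$.
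\end{proof}

Thus the term $n\log\Delta$ in Theorem~\ref{thm:weights} is tight. Also,
the doubly logarithmic dependence on $m$ cannot be extended to resources
with different speeds.

The last theorem explains why a coin based on loads cannot match these
results. A one-probe protocol is \emph{load-only} if a task of weight $w$,
on a resource of load $x$, migrates to a sampled resource of load $\tilde x$
with some probability $p(w,x,\tilde x)$, independently of everything else.
The protocols of~\cite{source} have this form.

\begin{theorem}\label{thm:loadonly}
For every selfish load-only protocol and every integer $B\ge2$, there is
an instance with two identical resources and integer weights of total $2B$
for which $\E[T]=\Omega(B^{1/3})$. The position protocol has
$\E[T]=O(\log B)$ on all such instances.
\end{theorem}

\begin{proof}
The second claim follows from Theorem~\ref{thm:weights}. For the first,
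let $p_k=p(1,B+k,B-k)$.

\paragraph{Case 1} $p_k\le B^{-1/3}$ for some $1\le k\le B-1$.

Put a unit task and a task of weight $B+k-1$ on the first resource, and a
task of weight $B-k$ on the second. The state is not an equilibrium, and
only the unit task on the first resource has a better response. It moves
with probability $p_k/2$ in each round, so $\E[T]\ge2B^{1/3}$.

\paragraph{Case 2} $p_k>B^{-1/3}$ for all $1\le k\le B-1$.

Put $2B$ unit tasks on the first resource. The only equilibrium has loads
$(B,B)$. From loads $B+k$ and $B-k$ with $k\ge1$, it is reached in the
next round only if exactly $k$ tasks leave the fuller resource. The number
that leave is binomial with parameters $B+k$ and $p_k/2$.

For $k<B$, its variance is at least $B^{2/3}/4$. A binomial random
variable with standard deviation $\sigma$ takes any single value with
probability $O(1/\sigma)$. So the equilibrium is reached with probability
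$O(B^{-1/3})$. For $k=B$, the probability is at most
$\binom{2B}{B}4^{-B}\le B^{-1/2}$. These bounds hold in every round, so
$\E[T]=\Omega(B^{1/3})$.
\end{proof}

\section{Summary}

Letting each task compare a random resource with its own queue position
gives a strongly distributed selfish protocol that reaches exact Nash
equilibria quickly. For arbitrary weights on identical resources, the
expected time is $O(\log\log m+n^3\log n\cdot\log2\Delta)$. For identical
tasks with arbitrary latency functions, it is $O(n^2\log(mn))$. The
logarithmic factors in $\Delta$ and in $m$, respectively, are necessary,
and loads alone do not suffice for a memoryless protocol.

Two questions remain open. One is the correct exponent of $n$. The other
is whether better responses can reach an equilibrium in polynomial time
when tasks have weights and resources have speeds.

\end{document}
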